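\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem*{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\aC}{\mathrm{aCECE}}
\newcommand{\rC}{\mathrm{rCECE}}

\title[Sharp bounds on vaccine effects among the exposed]{Sharp bounds on vaccine effects among the exposed when the identifying assumptions may fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vaccine trials seldom record who was exposed to the infectious agent. Stensrud and Smith showed that the relative effect among the exposed is nevertheless point identified, and the absolute effect bounded, if vaccination does not alter exposure and the outcome cannot occur without exposure. We derive the exact identified set when each assumption may fail in any specified fraction of participants, from none to all. The result allows arbitrary covariates and non-negative outcomes, and it has a closed form for binary outcomes. When both assumptions hold, it strictly narrows the published interval for a protective effect, unless the outcome is binary under placebo and the vaccine raises the risk in no covariate stratum. We also treat event times under independent or arbitrary censoring, give sharp bounds on the marginal challenge effect, and construct finite-sample confidence limits that attain the sharp bounds asymptotically. We illustrate the results with a COVID-19 vaccine trial.
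\end{abstract}

\section*{Introduction}

The effect of a vaccine in a trial depends on how many participants encounter the infectious agent. Effects conditional on exposure are therefore of long-standing interest \cite{hs}, although exposure is rarely measured. Stensrud and Smith \cite{ss} studied the causal effect conditional on exposure (CECE) under two assumptions: vaccination has no effect on exposure, and exposure is necessary for the outcome. They proved that the relative CECE equals the usual risk ratio. They also proved that the absolute CECE lies between the risk difference and the vaccine efficacy, and these bounds are sharp for a binary outcome when covariates are ignored. Related assumptions have since been used to study waning \cite{js} and post-infection outcomes \cite{codi}.

Both assumptions can fail. Side effects may reveal the assigned treatment and change behavior, and an endpoint may include false positives or illness from other causes. Existing work on broken blinding uses participants' measured beliefs about their assignment, and it targets other estimands \cite{sno,aon}. Classical bounds on principal stratum effects require the intermediate variable to be observed \cite{zr,lh}. Closest to our setting, Ura \cite{ura} bounded a complier effect by means of a total variation distance when the treatment received is not reliably observed. His bounds are, in substance, one special case of Proposition \ref{p:exact} below.

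This article determines what a trial identifies about the exposed for every degree of violation of the two assumptions. We measure a violation by the fraction of individuals involved, as in work on contaminated data \cite{hm} and on sensitivity to causal assumptions \cite{noack,duarte}. To our knowledge, the resulting identified sets are new apart from the special cases that we point out.

Sections \emph{Data Structure} and \emph{Causal Parameters} introduce the notation and the estimands. Section \emph{Identification} contains the main result, and Section \emph{Sensitivity Analysis} gives its closed form for binary outcomes. The remaining sections cover event times, estimation and an example. Proofs, and the results on the challenge effect, are in the appendices.

\section*{Data Structure}

Individuals are iid and receive vaccine ($A=1$) or placebo ($A=0$). Let $E\in\{0,1\}$ be the \emph{unmeasured} indicator of at least one exposure. We observe $A$ and a \emph{record} $X=(L,Y,Z)$ with values in a standard Borel space. Here $L$ contains baseline covariates, $Y\ge0$ is the outcome, and $Z$ contains optional further measurements, such as the time of onset. Either $L$ or $Z$ may be empty.

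Superscripts denote counterfactuals, so that $E^a$ is the exposure status and $X^a=(L,Y^a,Z^a)$ the record under treatment $a$. Let $P_a$ be the law of $X^a$. We write $\mu_a=\E(Y^a)$ and $\Delta=\mu_0-\mu_1$, and suppose that $0<\mu_a<\infty$.

For a measure $\nu$, we denote its total mass by $\|\nu\|$ and its $L$-marginal by $\nu^L$. The law of $L$ is $P^L$. A subscript $+$ denotes the positive part, and $P_0\wedge P_1$ is the measure whose density is the smaller of the two densities.

\section*{Causal Parameters}

Let $S=\{E^0=E^1=1\}$ be the principal stratum \cite{fr} of individuals exposed under either treatment. Our estimands are
\[
\aC=\E(Y^0-Y^1\mid S),\qquad \rC=\frac{\E(Y^1\mid S)}{\E(Y^0\mid S)},
\]
whenever they are defined. If vaccination has no effect on exposure, then $S=\{E=1\}$ and these are the absolute and relative CECE of \cite{ss}. Otherwise they are the principal stratum effects discussed there, and we keep the same names.

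Both estimands are functions of the measures
\[
Q_a(B)=P(X^a\in B,\ S),\qquad a\in\{0,1\}.
\]
So is every other contrast of the two outcome distributions in $S$. We therefore characterize the pair $(Q_0,Q_1)$. The controlled direct effect (CDE), or challenge effect, is treated in Appendix \ref{a:cde}.

\section*{Identification}

We first state the conditions that randomization provides.

\begin{assumption}[Exchangeability, positivity and consistency]
For $a\in\{0,1\}$,
\begin{equation}\label{std}
X^a\indep A\mid L,\qquad P(A=a\mid L)>0,\qquad (E,X)=(E^A,X^A).
\end{equation}
\end{assumption}

These conditions identify $P_a(B)=\E\{P(X\in B\mid A=a,L)\}$. Next, fix sensitivity parameters $\eta_0,\eta_1,\varepsilon\in[0,1]$ and a measurable set $N$ of records that are considered possible without exposure.

\begin{assumption}[Bounded effect on exposure]
\begin{equation}\label{eta}
P(E^a=1,\ E^{1-a}=0)\le\eta_a,\qquad a\in\{0,1\}.
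\end{equation}
\end{assumption}

\begin{assumption}[Approximate exposure necessity]
With probability at least $1-\varepsilon$,
\begin{equation}\label{nec}
E^a=0\implies X^a\in N\ \text{ for both }a,\qquad\text{and}\qquad E^0=E^1=0\implies X^0=X^1 .
\end{equation}
\end{assumption}

We call $X=(L,Y)$ with $N=\{y=0\}$ the \emph{basic setting}. There, the second implication in \eqref{nec} follows from the first, and $\eta_0=\eta_1=\varepsilon=0$ gives exactly the two assumptions of \cite{ss}. The parameter $\eta_1$ allows risk compensation by vaccine recipients, and $\eta_0$ allows the reverse. Setting all three parameters to 1 removes both assumptions.

Other choices of $N$ are also useful. If $N$ contains all records, then \eqref{nec} says only that the vaccine does not affect the record of an unexposed individual. This suits a non-specific endpoint. Variables that the vaccine affects directly, such as antibody levels, should be left out of the record.

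A law of the counterfactuals is \emph{compatible} if it satisfies the assumptions and yields the observed distribution. The \emph{identified set} of a parameter is the set of its values over compatible laws. Let $M$ be the restriction of $P_0\wedge P_1$ to $N$, and put
\[
\pi^*=1-\|M\|,\qquad \mu_M=\int y\,dM .
\]

\begin{proposition}[The identified set]\label{p:main}
Assume \eqref{std}--\eqref{nec}, with any $N$ and any $\eta_0,\eta_1,\varepsilon\in[0,1]$.

(a) A pair of measures $(Q_0,Q_1)$ is in the identified set if and only if there are measures $\gamma_0,\gamma_1,\rho$ concentrated on $N$ such that, for $a\in\{0,1\}$,
\begin{gather}
Q_a+\gamma_a+\rho\le P_a,\label{dom}\\
Q_0^L=Q_1^L,\qquad \|\gamma_a\|\le\eta_{1-a},\qquad \|\omega_+\|\le\varepsilon,\label{con}
\end{gather}
where $\omega=P^L-\frac12(Q_0^L+Q_1^L)-\gamma_0^L-\gamma_1^L-\rho^L$.

(b) Let $g=(g_0,g_1)$ be functions of the record that are integrable under $P_0+P_1$. The maximum of $\int g_0\,dQ_0+\int g_1\,dQ_1$ over the identified set is attained and equals
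\begin{multline}\label{H}
H(g)=\inf\Big\{\lambda_0\eta_0+\lambda_1\eta_1+\varepsilon\sup z-\E z(L)\\
+\int u_0\,dP_0+\int u_1\,dP_1+\int(z-u_0-u_1)_+\,dM\Big\}.
\end{multline}
The infimum is over constants $\lambda_0,\lambda_1\ge0$ and bounded measurable functions $b(l)$ and $z(l)\ge0$, and
\[
u_a=\max\big\{g_a+(-1)^ab+z/2,\ (z-\lambda_{1-a})_+1_N\big\}.
\]

(c) Take $g^c=(y-c,\,-y)$ for the $\aC$ and $g^c=(-cy,\,y)$ for the $\rC$. The identified set of each estimand is an interval with endpoints
\[
\sup\{c:H(-g^c)\le0\}\qquad\text{and}\qquad\inf\{c:H(g^c)\le0\}.
\]
\end{proposition}

The proof is in Appendix \ref{a:proofs}. The measure $\rho$ describes individuals who are never exposed, and $\gamma_a$ describes those who escape exposure only under treatment $a$. For any outcome distribution, \eqref{H} requires three constants and two numbers per covariate level. The minimization can be avoided when the assumptions hold without exception.

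\begin{proposition}[No violations]\label{p:exact}
Assume \eqref{std}--\eqref{nec} with $\eta_0=\eta_1=\varepsilon=0$. The identified set consists of the pairs $Q_a=P_a-\rho$ with $0\le\rho\le M$. If $\Delta>0$, the identified sets of the two estimands are
\[
\Delta\le\aC\le\frac{\Delta}{\pi^*},\qquad\qquad
\frac{\mu_1-\mu_M}{\mu_0-\mu_M}\le\rC\le\frac{\mu_1}{\mu_0}.
\]
In particular, the $\rC$ is then point identified if and only if $\mu_M=0$.
\end{proposition}

The case $\Delta<0$ follows by exchanging the arms. If $\Delta=0$, then $\aC=0$ and $\rC=1$.

\subsection*{Remark on Proposition \ref{p:exact}}
In the basic setting, $\mu_M=0$, which recovers Proposition 1 of \cite{ss}. Moreover,
\[
\pi^*=\E\max\{m_0(L),m_1(L)\},\qquad m_a(l)=P(Y>0\mid A=a,L=l).
\]
For $Y\in[0,1]$, Proposition 2 of \cite{ss} gives the upper bound $\Delta/\mu_0$. We have $\pi^*\ge P(Y^0>0)\ge\mu_0$, with equality throughout if and only if $m_1(L)\le m_0(L)$ and $Y^0\in\{0,1\}$ almost surely. In every other case, $\Delta/\pi^*$ is strictly smaller, and it needs no additional assumption. It is also finite for unbounded outcomes, such as days in hospital.

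If $N$ contains all records, $\pi^*$ is the total variation distance between $P_0$ and $P_1$. The bounds on the $\aC$ are then those of Ura \cite{ura}, with the exposed in the role of compliers. Thus the risk difference and the vaccine efficacy remain lower bounds on $\aC$ and $1-\rC$ for a non-specific endpoint. No enlargement of the record can raise the lower bound $\Delta$, because $E^0=E^1=1$ for everybody is always compatible.

\section*{Sensitivity Analysis}

For a binary outcome, the bounds have a closed form over the whole range of the sensitivity parameters. Let $p_a(l)=P(Y=1\mid A=a,L=l)$. The covariates enter through only two numbers,
\[
\pi^*=\E\max\{p_0(L),p_1(L)\},\qquad \pi^\dagger=\E\min\{1,\,p_0(L)+p_1(L)\}.
\]
These are the extreme values of $P(Y^0=1\text{ or }Y^1=1)$. Define
\[
d=\varepsilon+\min(\eta_1,\ \pi^\dagger-\mu_0).
\]
If $d\ge\mu_1$, let $R=0$ and $U=1$. If $d<\mu_1$, let
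\[
R=\frac{\mu_1-d}{\min(\mu_0,\ \pi^\dagger-d)},\qquad
U=\begin{cases}
\dfrac{\Delta+d}{1-d},&\Delta+d<0,\\[3mm]
\min\Big\{\dfrac{\Delta+d}{\pi^*-d},\ 1-R\Big\},&\Delta+d\ge0.
\end{cases}
\]
Let $\tilde R$ and $\tilde U$ be the same quantities with the labels 0 and 1 of the arms exchanged.

\begin{proposition}[Binary outcomes]\label{p:binary}
Assume \eqref{std}--\eqref{nec} in the basic setting, with $Y\in\{0,1\}$ and $0<p_a(L)<1$. For all $\eta_0,\eta_1,\varepsilon\in[0,1]$, the identified sets are
\[
-\tilde U\le\aC\le U,\qquad\qquad R\le\rC\le1/\tilde R,
\]
where $\tilde R=0$ means that the $\rC$ is unbounded above.
\end{proposition}

Two consequences follow when $\Delta>0$. First, the $\aC$ is guaranteed to be positive if and only if $\eta_0+\varepsilon<\Delta$. In that case, the sharp bounds on the side of least protection are
\[
\aC\ge\frac{\Delta-\eta_0-\varepsilon}{1-\eta_0-\varepsilon},\qquad
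\rC\le\frac{\mu_1}{\mu_0-\eta_0-\varepsilon}.
\]
Second, these two bounds do not involve $\eta_1$. No amount of risk compensation weakens the evidence of protection in $S$.

\section*{CECE in Time-to-Event Settings}

Consider intervals $k=1,\dots,K$. The history $\bar X_k=(L,X_1,\dots,X_k)$ includes the indicator $Y_k$ of an event by time $k$. Let $E_k$ indicate at least one exposure by time $k$, and let $C_k$ indicate censoring, which precedes $X_k$. Counterfactuals refer to an intervention that also prevents censoring, and consistency applies up to the time of censoring.

Let $N_k$ be the set of histories that are possible without exposure. We require that $\bar x_k\in N_k$ implies $\bar x_{k-1}\in N_{k-1}$, and $N_0$ contains all values of $L$. We assume \eqref{std}, and impose \eqref{eta} and \eqref{nec} on $(E_k,\bar X_k,N_k)$ for each $k$, with the same parameters. A subscript $k$ on an earlier quantity refers to these variables and the outcome $Y_k$. The basic setting now has $X_k=Y_k$ and $N_k=\{y_k=0\}$.

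\begin{assumption}[Independent censoring]
For all $a$ and $k$,
\begin{equation}\label{cens}
\begin{gathered}
(X_k^a,\dots,X_K^a)\indep C_k\mid A=a,\ \bar X_{k-1},\ C_{k-1}=0,\\
P(C_k=0\mid A=a,\ \bar X_{k-1},\ C_{k-1}=0)>0 .
\end{gathered}
\end{equation}
\end{assumption}

Under \eqref{cens}, the law $P_a$ of $\bar X_K^a$ is the product of $P^L$ and the transition laws among the uncensored in arm $a$.

\begin{proposition}[Event times]\label{p:time}
Under these assumptions the following hold.

(a) For each $k$, the identified set at time $k$ is given by Proposition \ref{p:main} applied to $\bar X_k$. In the basic setting, Proposition \ref{p:binary} applies, with $p_a(l)$ the cumulative incidence at time $k$.

(b) If $\eta_0=\eta_1=\varepsilon=0$, the identified set for the sequence $G_k=P(E_k=1)$ consists of all non-decreasing sequences with $\pi_k^*\le G_k\le1$. The identified set for the whole curve of absolute effects consists of the corresponding sequences $\aC_k=\Delta_k/G_k$.
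\end{proposition}

Part (b) is a joint statement over time, whereas Proposition 4 of \cite{ss} concerns one time. In particular, a single compatible law gives $\aC_k=\Delta_k/\pi^*_k$ for every $k$ with $\pi_k^*>0$. This law is a variant of a maximal agreement coupling \cite{voll}. Appendix \ref{a:time} contains the proof, and also describes the joint set for positive sensitivity parameters.

Independent censoring is doubtful when the unmeasured exposure affects dropout. We can omit it by reasoning as in Peterson's bounds \cite{pet}. Fix $k$. Given $A=a$ and $L=l$, let $p_a^-(l)$ be the probability of an observed event by time $k$. Let $p_a^+(l)$ be $p_a^-(l)$ plus the probability of being censored by time $k$ without a previous event.

\begin{proposition}[Arbitrary censoring]\label{p:cens}
Omit \eqref{cens} in the basic setting, and suppose that $0<p_a^-(L)\le p_a^+(L)<1$. The identified set of each estimand at time $k$ is the union of the intervals in Proposition \ref{p:binary} over all functions $p_a^-\le p_a\le p_a^+$. If $p_0^+(L)+p_1^-(L)\le1$ almost surely, the largest $\aC_k$ and the smallest $\rC_k$ are $U$ and $R$ evaluated at $(p_0^+,p_1^-)$. The symmetric statement gives the other two endpoints.
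\end{proposition}

\section*{Estimation and Implementation}

With few strata, the closed forms can be estimated by substituting empirical risks. With many strata, the estimated maxima in $\pi^*$ are biased upwards, which makes the interval too narrow. Formula \eqref{H} avoids this problem because every choice of its arguments gives a valid bound. Ji, Lei and Spector \cite{jls} use duality in the same way for covariate-assisted bounds.

Suppose that $Y\in[0,1]$ and that the arms are independent, uncensored samples of sizes $n_0$ and $n_1$ from $P_0$ and $P_1$. Fix one of the two estimands, and let $\theta^+$ be its sharp upper bound. Consider tuples $(c,\lambda_0,\lambda_1,b,z,h)$, where $h$ maps records to $[0,1]$. Compute $u_0,u_1$ from $g^c$, let $D=(z-u_0-u_1)_+1_N$, and put
\[
f_0=u_0+hD-z,\qquad f_1=u_1+(1-h)D,\qquad \kappa=\lambda_0\eta_0+\lambda_1\eta_1+\varepsilon\sup z .
\]
Fix countable algebras that generate the Borel sets of covariates and of records. Enumerate, as $j=1,2,\dots$, the tuples whose constants are rational and whose functions are rational-valued and simple with respect to these algebras. Let $B_j$ be a constant that bounds $\sup f_{aj}-\inf f_{aj}$ for both $a$, and let $\bar f_{aj}$ be the sample mean of $f_{aj}$ in arm $a$. Define
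\[
\hat\theta^+=\inf\Big\{c_j:\ \kappa_j+\bar f_{0j}+\bar f_{1j}+B_j\sqrt{\tfrac12\big(n_0^{-1}+n_1^{-1}\big)\log(2^j/\alpha)}<0\Big\},
\]
with $\inf\emptyset=\infty$.

\begin{proposition}[Confidence limits]\label{p:ci}
For every distribution and all sample sizes, $P(\hat\theta^+\ge\theta^+)\ge1-\alpha$. Suppose also that the denominator of the estimand, $\|Q_0\|$ or $\int y\,dQ_0$, is bounded away from zero on the identified set. Then $\limsup\hat\theta^+\le\theta^+$ almost surely as $n_0,n_1\to\infty$.
\end{proposition}

No smoothness is required. For the $\aC$, the condition holds if $\eta_0+\eta_1+\varepsilon<\pi^*$. A lower limit is obtained by using $-g^c$ and a supremum. Restricting the search to finitely many tuples preserves coverage.

\section*{Example: A COVID-19 Vaccine Trial}

We return to the ChAdOx1 nCoV-19 trial \cite{voysey}, for which \cite{ss} reports 80-day risks of $0.031$ under control and $0.009$ under vaccine. For illustration, we treat these rounded estimates as population values and use no covariates. Proposition \ref{p:binary} gives the following identified sets.

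\begin{center}
\begin{tabular}{ccc|cc}
$\eta_0$&$\eta_1$&$\varepsilon$&$\rC$&$\aC$\\\hline
0&0&0&$0.29$&$[0.022,\ 0.71]$\\
0&1&0&$[0,\ 0.29]$&$[0.022,\ 1]$\\
0.005&0.005&0&$[0.13,\ 0.35]$&$[0.017,\ 0.87]$\\
0.022&0&0&$[0.29,\ 1]$&$[0,\ 0.71]$
\end{tabular}
\end{center}

The first row is the analysis of \cite{ss}, up to rounding. The second shows that the evidence of protection withstands arbitrary risk compensation. The last shows that it can be explained away if $2.2\%$ of participants would be exposed only under control. This is a worst case, in which all of them would become cases.

To see what covariates can add, take two hypothetical strata of equal size with $(p_0,p_1)=(0.058,0.004)$ and $(0.004,0.014)$. The marginal risks are unchanged. Without violations, the upper bound on the $\aC$ falls from $0.71$ to $0.022/0.036=0.61$. The absolute marginal CDE has identified set $[-0.33,\ 0.46]$ by Proposition \ref{p:cde}. Thus its sign can be unidentified even when the CECE is known to be protective.

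\section*{Discussion}

The two assumptions of \cite{ss} can be replaced by three sensitivity parameters while retaining sharp bounds. For a rare outcome, the relevant scale for these parameters is the risk of the outcome, so small violations can matter. Their direction matters too, since only $\eta_0$ and $\varepsilon$ can undermine a finding of protection.

Some limitations remain. We have kept treatment exchangeability and the absence of interference between participants, and the results for the CDE also need exposure exchangeability and exact necessity. With positive sensitivity parameters, we describe the joint set over time by linear constraints and have no closed form for it. Finally, Proposition \ref{p:ci} gives no rate of convergence, and its limits may be conservative in trials with few events.

\appendix

\section{Proofs}\label{a:proofs}

In every construction below, $A$ is drawn last, from its observed law given $L$, and the factual variables are defined by consistency. Hence \eqref{std} holds, and $A$ is even jointly independent of all counterfactuals given $L$.

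\begin{proof}[Proof of Proposition \ref{p:main}]
(a) Take a compatible law, and let $F$ be the event on which \eqref{nec} holds. Let $\rho$ be the sub-probability law of $X^0=X^1$ on $F\cap\{E^0=E^1=0\}$. Let $\gamma_a$ be that of $X^a$ on $F\cap\{E^a=0,E^{1-a}=1\}$. These measures are concentrated on $N$. The events are disjoint from each other and from $S$, which gives \eqref{dom}. The measure $\omega$ is the law of $L$ on $F^c\setminus S$, so \eqref{con} holds.

Conversely, suppose that \eqref{dom} and \eqref{con} hold. Put $\sigma=P^L-Q_0^L-\rho^L\ge0$ and $\gamma=\gamma_0^L+\gamma_1^L$. Multiply $\gamma_0$ and $\gamma_1$ by the density of $\sigma\wedge\gamma$ with respect to $\gamma$. This preserves the constraints and replaces $\omega=\sigma-\gamma$ by $\omega_+$. We may therefore assume that $\omega\ge0$.

The measure $\nu_a=P_a-Q_a-\gamma_a-\rho\ge0$ has $L$-marginal $\gamma_{1-a}^L+\omega$. Split it, proportionally given $L$, as $\nu_a'+\nu_a''$ with $L$-marginals $\gamma_{1-a}^L$ and $\omega$. Form five groups:
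\[
\begin{array}{c|ccccc}
\text{group}&1&2&3&4&5\\\hline
\text{law of }X^0&Q_0&\rho&\gamma_0&\nu_0'&\nu_0''\\
\text{law of }X^1&Q_1&\rho&\nu_1'&\gamma_1&\nu_1''\\
(E^0,E^1)&(1,1)&(0,0)&(0,1)&(1,0)&(0,0)
\end{array}
\]
In each group, the two measures have the same $L$-marginal. In group 2, take $X^0=X^1$. In the others, draw $L$ and then draw the two records independently given $L$. Summing over groups, $X^a$ has law $P_a$. Groups 3 and 4 have masses at most $\eta_1$ and $\eta_0$. Only group 5 can violate \eqref{nec}, and its mass is at most $\varepsilon$. The law is thus compatible, and $S$ is group 1.

(b) Let $\mathcal K$ be the set of quintuples $(Q_0,Q_1,\gamma_0,\gamma_1,\rho)$ that satisfy \eqref{dom}, with the last three measures concentrated on $N$. Identify each measure with its density with respect to $P_0+P_1$. Then $\mathcal K$ is convex and weak-$*$ compact in $L^\infty(P_0+P_1)^5$. Define
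\[
\mathcal L=\sum_a\int g_a\,dQ_a+\int b\,d(Q_0-Q_1)+\sum_a\lambda_{1-a}\big(\eta_{1-a}-\|\gamma_a\|\big)+\varepsilon\sup z-\int z\,d\omega .
\]
The infimum of $\mathcal L$ over $(\lambda_0,\lambda_1,b,z)$ is $\sum_a\int g_a\,dQ_a$ if \eqref{con} holds, and $-\infty$ otherwise. For the last constraint, this uses that the supremum of $\int z\,d\omega$ over $0\le z\le1$ is $\|\omega_+\|$.

Sion's theorem \cite{sion} states that $\max\inf=\inf\max$ for a function that is concave and upper semicontinuous on a compact convex set, and convex and lower semicontinuous on a second convex set. It applies here: $\mathcal L$ is affine and weak-$*$ continuous on $\mathcal K$, and it is convex and continuous in $(\lambda_0,\lambda_1,b,z)$ for the supremum norm.

It remains to maximize $\mathcal L$ over $\mathcal K$. Apart from the constant $\lambda_0\eta_0+\lambda_1\eta_1+\varepsilon\sup z-\E z(L)$, it equals
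\[
\sum_a\int\{g_a+(-1)^ab+z/2\}\,dQ_a+\sum_a\int(z-\lambda_{1-a})\,d\gamma_a+\int z\,d\rho .
\]
Fix $\rho$. At each record, the mass $P_a-\rho$ can be given to $Q_a$, given to $\gamma_a$ if the record is in $N$, or left unused. The best of these choices yields $u_a$ per unit of mass. The maximum for fixed $\rho$ is therefore
\[
\sum_a\int u_a\,dP_a+\int(z-u_0-u_1)\,d\rho .
\]
The possible $\rho$ are those with $0\le\rho\le M$. Maximizing over them gives \eqref{H}.

(c) The identified set for $(Q_0,Q_1)$ is convex, and each estimand is a ratio of linear functionals. Its range over pairs with a positive denominator is thus an interval. For such a pair, $\sum_a\int g_a^c\,dQ_a$ has the sign of the estimand minus $c$. Every other pair in the set is a limit of such pairs, by mixing with the compatible pair $(P_0,P_1)$. Hence $H(g^c)\le0$ if and only if all identified values are at most $c$. The lower endpoint is analogous.
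\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exact}]
Here \eqref{con} forces $\gamma_0=\gamma_1=0$ and $\|Q_a\|+\|\rho\|\ge1$. With \eqref{dom}, this gives $Q_a=P_a-\rho$ and $\rho\le M$. Conversely, every such $\rho$ satisfies \eqref{dom} and \eqref{con}. Therefore
\[
\aC=\frac{\Delta}{1-\|\rho\|},\qquad \rC=\frac{\mu_1-\int y\,d\rho}{\mu_0-\int y\,d\rho}.
\]
If $\Delta>0$, then $\pi^*>0$ and $\mu_M\le\mu_1<\mu_0$. The first ratio is strictly increasing in $\|\rho\|$, and the second is strictly decreasing in $\int y\,d\rho$. Taking $\rho=tM$ with $0\le t\le1$ gives all values in both intervals.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:binary}]
By symmetry and Proposition \ref{p:main}(c), it suffices to show that $U$ is the largest $\aC$ and $R$ the smallest $\rC$. Label individuals by their type $Y^0Y^1\in\{00,01,10,11\}$. By the Fr\'echet bounds within levels of $L$, the mass $t$ of type 11 can take exactly the values in
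\[
[t_-,t_+]=[\mu_0+\mu_1-\pi^\dagger,\ \mu_0+\mu_1-\pi^*].
\]
Types 01 and 10 then have masses $\mu_1-t$ and $\mu_0-t$. The set $W$ of individuals not of type 00 has mass $\mu_0+\mu_1-t\in[\pi^*,\pi^\dagger]$. Write $s_a=P(Y^a=1,S)$.

\emph{Validity.} The bounds are trivial for $d\ge\mu_1$, so let $d<\mu_1$. Put $v=P(Y^1=1,S^c)$. An individual counted in $v$ either violates \eqref{nec}, or has $E^1=1$, $E^0=0$ and type 01. Since $\mu_1-t\le\pi^\dagger-\mu_0$, it follows that $v\le d$.

Adding all individuals of type 10 to $S$ cannot lower the $\aC$ or raise the $\rC$, and it leaves $v$ unchanged. We may thus assume that $P(W\setminus S)=v$. Then
\[
s_1=\mu_1-v,\qquad s_0\le\min(\mu_0,\pi^\dagger-v),\qquad \max(s_0,\pi^*-v)\le P(S)\le1-v .
\]
Consequently,
\[
\rC\ge\max\Big\{\frac{\mu_1-v}{\mu_0},\ \frac{\mu_1-v}{\pi^\dagger-v}\Big\}\ge R,
\]
because both ratios are non-increasing in $v$. Also, $s_0-s_1\le\Delta+v$. If $\Delta+d<0$, this gives
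\[
\aC\le\frac{\Delta+v}{1-v}\le\frac{\Delta+d}{1-d}.
\]
If $\Delta+d\ge0$, then $U\ge0$, so only $s_0>s_1$ needs attention. In that case, $\aC\le(\Delta+d)/(\pi^*-d)$ and $\aC\le(s_0-s_1)/s_0\le1-R$.

\emph{Attainment.} Let $t$ be the point of $[t_-,t_+]$ nearest to $\mu_1-d$. Remove mass $\min(d,\mu_1)$ from $W$, first from type 01 and then from type 11. Let $S$ be the rest of $W$, and let type 00 be unexposed under both treatments.

Type 11 is removed only if $t=t_-$, and then in an amount at most $d-(\pi^\dagger-\mu_0)\le\varepsilon$. Assign $(E^0,E^1)=(0,0)$ to as much of the removed mass as $\varepsilon$ allows, starting with type 11. What remains is of type 01 and has mass at most $d-\varepsilon\le\eta_1$. Assign it $(E^0,E^1)=(0,1)$. This law is compatible, and there are three cases.

If $d\ge\mu_1$, then $S$ is type 10, with mass $\E\min\{p_0(L),1-p_1(L)\}>0$. Hence $\aC=1$ and $\rC=0$.

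If $0<\mu_1-d\le t_+$, all of type 01 is removed. Then $P(S)=s_0=\min(\mu_0,\pi^\dagger-d)$ and $s_1=\mu_1-d$. Hence $\rC=R$ and $\aC=1-R$.

If $\mu_1-d>t_+$, only type 01 is removed. Then $s_0=\mu_0$, $s_1=\mu_1-d$ and $P(S)=\pi^*-d>\mu_0$. Hence $\rC=R$ and $\aC=(\Delta+d)/(\pi^*-d)$. This case includes $\Delta+d<0$, because $t_+\le\mu_0$. When $\Delta+d<0$, we also put type 00 in $S$, which gives $\aC=(\Delta+d)/(1-d)$.

In each case, the $\aC$ attains one of the upper bounds proved above, and so it equals $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ci}]
For any $h$, we have $\int D\,dM\le\int hD\,dP_0+\int(1-h)D\,dP_1$. Equality holds when $h$ indicates that the density of $P_0$ is at most that of $P_1$. Thus $H(g^c)$ is the infimum of
\[
J=\kappa+\int f_0\,dP_0+\int f_1\,dP_1
\]
over tuples with first entry $c$. By Hoeffding's inequality, $J_j$ exceeds the expression that defines $\hat\theta^+$ with probability at most $\alpha2^{-j}$. With probability at least $1-\alpha$, every accepted $j$ therefore has $H(g^{c_j})<0$, and so $c_j\ge\theta^+$.

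Now let the denominator be at least $\delta>0$ on the identified set, and take a rational $c>\theta^+$. Then $H(g^c)\le-\delta(c-\theta^+)$, so some tuple with first entry $c$ has $J<0$. Approximate its constants by rationals, and its functions in $L^1(P_0+P_1)$ by uniformly bounded functions of the enumerated kind, without increasing $\sup z$. On bounded sets, $f_0$ and $f_1$ are pointwise Lipschitz in these arguments. Hence some $j$ has $c_j=c$ and $J_j<0$. By the strong law of large numbers, this $j$ is eventually accepted almost surely. Letting $c\downarrow\theta^+$ completes the proof.
\end{proof}

\section{Event times and censoring}\label{a:time}

Under \eqref{cens}, it suffices to construct counterfactual histories with laws $P_0$ and $P_1$. We can then generate $C_k$ from its observed conditional law given the arm and the past, using independent randomness. This satisfies \eqref{cens} and reproduces the observed distribution.

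\begin{proof}[Proof of Proposition \ref{p:time}]
(a) The constraints of Proposition \ref{p:main} are necessary at time $k$. Conversely, take a law constructed for time $k$, and extend each $\bar X_k^a$ using the conditional law under $P_a$. Set $E_j^a=E_k^a$ for $j\le k$, and $E_j^a=1$ for $j>k$. For $j\le k$, the exposure probabilities are those at time $k$, and \eqref{nec} at time $k$ implies \eqref{nec} at time $j$. For $j>k$, both assumptions hold trivially.

In the basic setting, $Y_k^a=0$ determines the event history up to time $k$. Any law from Proposition \ref{p:binary} can thus be extended by drawing the event time given $L$ and $Y_k^a=1$.

(b) The proof of Proposition \ref{p:exact} gives $G_k\ge\pi_k^*$ and $\aC_k=\Delta_k/G_k$ when $G_k>0$. Clearly $G_k$ is non-decreasing.

Conversely, fix such a sequence. For a measure $\nu$ on histories up to time $k$, let $\nu^\downarrow$ be its marginal up to time $k-1$. The measure $M_k^\downarrow$ is concentrated on $N_{k-1}$ and is at most $P_{a,k-1}$ for both $a$. Hence $M_k^\downarrow\le M_{k-1}$, where $M_0=P^L$.

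Let $\rho_K$ be the multiple of $M_K$ with mass $1-G_K$. Going backwards, let $\rho_k$ be a convex combination of $\rho_{k+1}^\downarrow$ and $M_k$ with mass $1-G_k$. One exists because $1-G_{k+1}\le1-G_k\le\|M_k\|$. With $\rho_0=P^L$, we obtain
\[
\rho_k\le M_k,\qquad \xi_k:=\rho_{k-1}-\rho_k^\downarrow\ge0 .
\]
Let $T_{a,k}$ be the conditional law of $x_k$ given $\bar x_{k-1}$ under the measure $P_{a,k}-\rho_k$.

For $t=1,\dots,K$, form a group that is first exposed at time $t$. Its two histories coincide up to time $t-1$, with law $\xi_t$. Under treatment $a$, the history continues according to $T_{a,t},\dots,T_{a,K}$. A last group is never exposed and has identical histories with law $\rho_K$. Conditions \eqref{eta} and \eqref{nec} hold without exception, since $\xi_t$ is concentrated on $N_{t-1}$.

By telescoping, the groups unexposed at time $k$ contribute $\rho_k$ to the law of $\bar X_k^a$. By induction on $k$, the exposed groups contribute
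\[
(P_{a,k-1}-\rho_{k-1}+\xi_k)\otimes T_{a,k}=(P_{a,k}-\rho_k)^\downarrow\otimes T_{a,k}=P_{a,k}-\rho_k .
\]
Hence $\bar X_K^a$ has law $P_a$, and $P(E_k=1)=G_k$ for all $k$.
\end{proof}

\subsection*{The joint set for positive sensitivity parameters}
Give each individual a type $\tau=(t_0,t_1,r_0,r_1,j)$. Here $t_a$ is the first exposure time under $a$, or $K+1$ if there is none. Further, $r_a$ is the last time with $\bar X_k^a\in N_k$, and $j$ is the last time at which the two histories agree. At time $k$, the individual
\begin{itemize}
\item is in $S_k$ if $\max(t_0,t_1)\le k$;
\item is exposed only under $a$ if $t_a\le k<t_{1-a}$;
\item violates \eqref{nec} if $r_a<k<t_a$ for some $a$, or if $j<k<\min(t_0,t_1)$.
\end{itemize}

The joint identified set for all the $Q_{a,k}$ is obtained from the decompositions $P_a=\sum_\tau P_{a,\tau}$ into measures with three properties. The measure $P_{a,\tau}$ is concentrated on $\{\bar x_{r_a}\in N_{r_a}\}$. The measures $P_{0,\tau}$ and $P_{1,\tau}$ have the same marginal up to time $j$. The masses of the types satisfy \eqref{eta} and \eqref{nec} at each time. Then $Q_{a,k}$ is the time-$k$ marginal of the sum over types in $S_k$.

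Necessity follows by restricting a compatible law to each type. For sufficiency, draw within each type a common history up to time $j$, and continue the two histories independently. The realized values of $r_0,r_1,j$ are at least the nominal ones, so no further violation arises.

\begin{proof}[Proof of Proposition \ref{p:cens}]
Consistency implies that $p_a(l)=P(Y_k^a=1\mid L=l)$ lies between $p_a^-(l)$ and $p_a^+(l)$. Every such function is possible. Indeed, in arm $a$, give each individual censored by time $k$ without an event an event at time $k$ with probability $(p_a-p_a^-)/(p_a^+-p_a^-)$, and otherwise no event. This defines a joint law of the observed data and the completed history.

Take any law from Proposition \ref{p:binary} with these risks. For each $a$, draw the observed data and the completed history from their conditional law given $(L,Y_k^a)$. Define exposure over time as in Proposition \ref{p:time}(a). The result is compatible, which proves the first claim.

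For the second claim, start from any such law for $(L,E_k^0,E_k^1,Y_k^0,Y_k^1)$. Change $Y_k^1$ from 1 to 0 in a random subset, so that $p_1$ falls to $p_1^-$. Type 00 now has conditional mass at least $1-p_0-p_1^-\ge p_0^+-p_0$. Change a part of it to type 10 and place that part in $S_k$, so that $p_0$ rises to $p_0^+$. Neither step creates a violation, lowers the $\aC_k$ or raises the $\rC_k$. The extremes therefore occur at $(p_0^+,p_1^-)$.
\end{proof}

\section{Identification of the marginal CDE}\label{a:cde}

Let $Y^{a,e=1}$ be the outcome under treatment $a$ and a controlled exposure, and put $\psi_a=\E(Y^{a,e=1})$. The marginal CDE contrasts $\psi_0$ and $\psi_1$. It is known not to be point identified in general \cite{ss,js}. We give its identified set under the following conditions from \cite{ss}.

\begin{assumption}[Exposure exchangeability, positivity and consistency]
For both $a$,
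\begin{equation}\label{ee}
\begin{gathered}
E^a\indep A\mid L,\qquad Y^{a,e=1}\indep A\mid L,\qquad Y^{a,e=1}\indep E^a\mid L,A=a,\\
P(A=a,E=1\mid L)>0,\qquad Y=Y^{a,e=1}\ \text{ if }A=a\text{ and }E=1 .
\end{gathered}
\end{equation}
\end{assumption}

Write $\mu_a(l)=\E(Y\mid A=a,L=l)$ and $m=\max(m_0,m_1)$.

\begin{proposition}[Marginal CDE]\label{p:cde}
Assume \eqref{std}--\eqref{nec} and \eqref{ee} in the basic setting, with $\varepsilon=0$, $Y$ bounded and $m_a(L)>0$. The identified set for $(\psi_0,\psi_1)$ consists of the pairs $\psi_a=\E\{\mu_a(L)/\pi_a(L)\}$ with
\[
m_a\le\pi_a\le1,\qquad \E\big[\{\pi_a(L)-\pi_{1-a}(L)\}_+\big]\le\eta_a,\qquad a\in\{0,1\}.
\]
Suppose further that $\eta_0=\eta_1=0$. With $q=\mu_0(L)-\mu_1(L)$, the identified set for the absolute CDE is
\[
\E\min\{q,\ q/m(L)\}\le\psi_0-\psi_1\le\E\max\{q,\ q/m(L)\}.
\]
With $q_r=\mu_1(L)-r\mu_0(L)$, the identified set for $\psi_1/\psi_0$ is the closed interval between the unique roots in $r$ of
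\[
\E\min\{q_r,\ q_r/m(L)\}=0\qquad\text{and}\qquad\E\max\{q_r,\ q_r/m(L)\}=0 .
\]
\end{proposition}

\begin{proof}
Let $\pi_a(l)=P(E^a=1\mid L=l)$. Exposure necessity and \eqref{ee} give $m_a\le\pi_a$ and $\mu_a(l)=\pi_a(l)\E(Y^{a,e=1}\mid L=l)$. Also, $P(E^a=1,E^{1-a}=0\mid L)\ge\{\pi_a(L)-\pi_{1-a}(L)\}_+$. The constraints are therefore necessary.

Conversely, let $V$ be uniform on $[0,1]$ and independent of $L$, and set $E^a=1\{V\le\pi_a(L)\}$. Given $L$, and independently of $V$, let $Y^{a,e=1}$ be positive with probability $m_a(L)/\pi_a(L)$. When it is positive, give it the law of $Y$ given $Y>0$, $A=a$ and $L$. Setting $Y^a=E^aY^{a,e=1}$ yields a compatible law with the stated $\psi_a$.

If $\eta_0=\eta_1=0$, then $\pi_0=\pi_1=\pi$, and $1/\pi$ is an arbitrary function between 1 and $1/m$. The set of pairs $(\psi_0,\psi_1)$ is thus convex. Optimizing $\psi_0-\psi_1=\E\{q/\pi(L)\}$ separately at each $L$ gives the first interval.

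In the same way, the two expectations involving $q_r$ are the attained minimum and maximum of $\psi_1-r\psi_0$. Each is continuous and strictly decreasing in $r$, is positive at $r=0$, and tends to $-\infty$. Their unique roots are therefore the smallest and largest values of $\psi_1/\psi_0$.
\end{proof}

\end{document}
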